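\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\nat}{\mathbb N}
\newcommand{\bits}{\mathbb Z_2}
\newcommand{\br}[2]{\langle #1\mid #2\rangle}
\newcommand{\pty}[1]{\lVert #1\rVert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cmp}{cmp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\drop}{drop}
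\DeclareMathOperator{\rest}{rest}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Acc}{Acc}
\newcommand{\Lang}{\mathcal L}

\begin{document}

\title{Equivalence of Unambiguous Multiple Context-Free Grammars is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that language equivalence is undecidable for \emph{unambiguous multiple context-free grammars}, also known as linear context-free rewriting systems.
The problem is $\Pi^0_1$-complete even if one grammar is fixed, the fan-out is 17, the alphabet is binary and the two languages have the same commutative generating function.
The reduction encodes each candidate run of a counter machine by words that carry a parity bit.
The first error in the run makes this bit unreadable, yet each grammar derives each of its words only once, however many errors there are.
The context-free case, which is fan-out 1, remains open.
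\end{abstract}

\section{Introduction}

S\'enizergues~\cite{S01} proved that equivalence of deterministic pushdown automata is decidable, whereas equivalence of context-free grammars has long been known to be undecidable~\cite{BPS61}.
The \emph{unambiguous} grammars lie between the two, and their equivalence problem is a long-standing open question (see e.g.~\cite{C20,FJKW14}).

The same question arises for \emph{multiple context-free grammars} (MCFGs)~\cite{SMFK91,VWJ87}, the standard model of mildly context-sensitive syntax.
A nonterminal of an MCFG derives a tuple of words.
Rules may rearrange and concatenate the components, but may not copy them.
The \emph{fan-out} is the largest length of a tuple.

\begin{example}[Agreement on an equality]
\label{ex:intro}
The rules $A(\varepsilon,\varepsilon)\leftarrow{}$ and $A(cx,ay)\leftarrow A(x,y)$ derive the pairs $(c^n,a^n)$.
We obtain two unambiguous grammars by adding one of
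\begin{align*}
S(x\,\#\,x'\,\#\br{y}{y'})&\leftarrow A(x,y),\ A(x',y')\\
S(x\,\#\,x'\,\#\br{y'}{y})&\leftarrow A(x,y),\ A(x',y'),
\end{align*}
where $\#$, $\langle$, $\mid$ and $\rangle$ are letters.
A word built from the numbers $n$ and $m$ belongs to both languages precisely if $n=m$.
\end{example}

\emph{Is there an algorithm which decides whether two unambiguous MCFGs generate the same language?}

There is some reason to expect one.
The usual undecidability proof generates the \emph{incorrect} runs of a machine by guessing the position of an error, so a run with two errors has two derivations.
Unambiguity also allows words to be counted by algebraic generating functions, which is how equivalence to a regular language is decided in the context-free case~\cite{Se73,SS78}.

Example~\ref{ex:intro} shows a further obstacle.
It is easy to make two grammars agree when a check \emph{succeeds}.
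A reduction from halting needs the opposite: the grammars must agree as soon as some check \emph{fails}, and differ on correct runs.

In this paper we answer the question negatively.
To our knowledge, no undecidability result was known for this problem at any fan-out.

\paragraph{Undecidability against a Fixed Language}
We construct a single unambiguous MCFG such that equivalence to it is $\Pi^0_1$-complete for unambiguous MCFGs of fan-out 17 (Theorem~\ref{thm:main}).
All grammars produced by the reduction are unambiguous by construction, so the result does not exploit the undecidability of ambiguity.

\paragraph{Agreement on an Inequality}
We write binary trees as bracketed words and allow the two children of any node to be swapped.
If some node has identical children, the resulting word does not reveal the parity of the number of swaps.
We use trees with a hole, called \emph{ladders}, in which this happens exactly when the number placed in the hole is too small.
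Two ladders then hide a bit exactly when two numbers differ (Sec.~\ref{sec:ladders}).

\paragraph{Ladders without Copying}
The ladder of height $n+1$ contains two copies of the ladder of height $n$.
An MCFG has to derive these independently, and they may not match.
We therefore let smaller ladders check the construction of larger ones.
The \emph{first} check that fails is always carried out with correctly built ladders (Sec.~\ref{sec:candidates}).

\paragraph{Unambiguity}
Every hidden bit is a potential source of ambiguity, and a derivation may contain any number of failed checks and malformed ladders.
Two devices deal with this.
A counting invariant ensures that no check hides more than one bit, and that a successful check hides none.
In addition, each failed check \emph{displays} the combined parity of all later checks.
At most one bit then stays hidden in the whole word, and the two grammars differ only in the value they give it (Sec.~\ref{sec:unambiguous}).

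\paragraph*{Outline}
Sec.~\ref{sec:prelims} fixes notation and states the theorem.
Sec.~\ref{sec:ladders} develops ladders, Sec.~\ref{sec:candidates} gives a grammar of candidate runs, and Sec.~\ref{sec:unambiguous} completes the reduction.
Secs.~\ref{sec:related} and~\ref{sec:conclusion} cover related work and remaining questions.

\section{Technical Preliminaries}
\label{sec:prelims}

\subsection{Multiple Context-Free Grammars}

An \emph{MCFG} over an alphabet $\Sigma$ has finitely many nonterminals, each with a positive arity, a start symbol $S$ of arity $1$, and finitely many rules
\[
A(\alpha_1,\ldots,\alpha_k)\leftarrow B_1(\overline x_1),\ldots,B_l(\overline x_l)\qquad(l\geq0).
\]
The variables in $\overline x_1,\ldots,\overline x_l$ are pairwise distinct.
The $\alpha_i$ are words over $\Sigma$ and these variables, and each variable occurs exactly once in $\alpha_1\cdots\alpha_k$.
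(Some definitions also allow variables to be discarded; we do not need this.)
The \emph{fan-out} is the largest arity of a nonterminal.

A \emph{derivation} of $A$ consists of a rule with head $A$ and derivations of its premises.
Its \emph{value} is obtained by substituting their values into $(\alpha_1,\ldots,\alpha_k)$.
A derivation of $S$ is \emph{complete}, and $\Lang(G)$ is the set of values of complete derivations of $G$.
The grammar is \emph{unambiguous} if distinct complete derivations have distinct values.

Membership in $\Lang(G)$ is decidable~\cite{SMFK91}, so equivalence of MCFGs is in $\Pi^0_1$.

\begin{theorem}[Undecidability]
\label{thm:main}
There are an MCFG $G$ and a computable sequence of MCFGs $(G_n)_{n\in\nat}$, all unambiguous, of fan-out $17$ and over a two-letter alphabet, such that
\[
\{n\in\nat\mid\Lang(G_n)=\Lang(G)\}
\]
is $\Pi^0_1$-complete.
Moreover, for every $n$ and every vector of letter counts, $\Lang(G_n)$ and $\Lang(G)$ contain equally many words with those counts.
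\end{theorem}

\subsection{Two-counter Machines}

A \emph{two-counter machine} has finitely many states, including $q_0\neq q_f$, and a finite set $\Delta$ of transitions $(q,z_1,z_2,d_1,d_2,q')$ with $z_i\in\{0,1\}$ and $d_i\in\{-1,0,1\}$.
Such a transition leads from $(q,n_1,n_2)$ to $(q',n_1+d_1,n_2+d_2)$, provided that $z_i=\min(1,n_i)$ and $n_i+d_i\geq0$ for $i=1,2$.
Let $\Acc\subseteq\Delta^*$ be the set of sequences that lead from $(q_0,0,0)$ to a configuration with state $q_f$.

By Minsky's theorem~\cite{M67}, there is a machine with a state $q_1$ such that the set of $n$ for which $q_f$ is reachable from $(q_1,n,0)$ is $\Sigma^0_1$-complete.
We give it a new initial state $q_0$ and, for $z\in\{0,1\}$, add a \emph{loading} transition $(q_0,z,0,1,0,q_0)$ and a transition $(q_0,z,0,0,0,q_1)$.

\begin{assumption}
We fix this machine for the rest of the paper, and let $E_n\subseteq\Delta^*$ be the regular set of sequences with exactly $n$ loading transitions.
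\end{assumption}

Thus $\{n\mid\Acc\cap E_n=\emptyset\}$ is $\Pi^0_1$-complete.

\section{Ladders}
\label{sec:ladders}

\subsection{Terms and Flips}

\emph{Terms} are the words over the letters $a$, $\langle$, $\mid$ and $\rangle$ given by
\[
t::=a^k\ \ (k\geq0)\qquad\text{or}\qquad t::=\br{t}{t}.
\]
A term can be parsed in only one way.
Its \emph{nodes} are its pairs of matching brackets.

For a set $\phi$ of nodes of $t$, the term $t^\phi$ is obtained by \emph{flipping} each node in $\phi$, that is, by exchanging its two children.
We write $\pty\phi\in\bits$ for the size of $\phi$ modulo $2$.
Flipping moves nodes but neither creates nor destroys them.
Identifying the nodes of $t^\phi$ with those of $t$, we have $(t^\phi)^\psi=t^{\phi\triangle\psi}$, where the symmetric difference satisfies $\pty{\phi\triangle\psi}=\pty\phi+\pty\psi$.

\begin{definition}
A term $t$ is
\begin{enumerate}
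\item \emph{rigid} if $\phi\mapsto t^\phi$ is injective;
\item \emph{almost rigid} if $\phi\mapsto(t^\phi,\pty\phi)$ is injective;
\item \emph{neutral} if for every $\phi$ there is $\psi$ with $t^\psi=t^\phi$ and $\pty\psi\neq\pty\phi$.
\end{enumerate}
The \emph{excess} $\ex(t)$ is the number of letters $a$ in $t$ minus the number of nodes of $t$.
\end{definition}

Flipping preserves the excess, and every $a^k$ is rigid.

\begin{lemma}
\label{lem:brackets}
Let $t$ be a term and let $u$ be a rigid term.
\begin{enumerate}
\item Suppose $\ex(t)\neq\ex(u)$. If $t$ is rigid then so is $\br tu$, and if $t$ is almost rigid then so is $\br tu$.
\item If $t$ is rigid then $\br tu$ is almost rigid.
\item Every term with a subterm $\br tt$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $\phi$ of nodes of $\br tu$, let $\phi_1$ and $\phi_2$ be its restrictions to $t$ and $u$.

(i) The excess of the left child of $\br tu^\phi$ shows whether the root is in $\phi$.
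Hence $\br tu^\phi$ determines $t^{\phi_1}$ and $u^{\phi_2}$, and therefore $\phi_2$.
If $t$ is rigid, it determines $\phi_1$ as well.
If $t$ is almost rigid and $\pty\phi$ is given, then $\pty{\phi_1}$ is known, and again $\phi_1$ is determined.

(ii) Suppose $\br tu^\phi=\br tu^\psi$.
If $\phi$ and $\psi$ agree at the root, then $\phi=\psi$ because $t$ and $u$ are rigid.
Otherwise $t^{\phi_1}=u^{\psi_2}$ and $u^{\phi_2}=t^{\psi_1}$.
Undoing the flips of $u$ in each equation gives $u=t^\chi$ and $u=t^{\chi'}$, where
\[
\pty\chi=\pty{\phi_1}+\pty{\psi_2},\qquad\pty{\chi'}=\pty{\psi_1}+\pty{\phi_2}.
\]
Since $t$ is rigid, $\chi=\chi'$, and so $\pty{\phi_1}+\pty{\phi_2}=\pty{\psi_1}+\pty{\psi_2}$.
Exactly one of $\phi$ and $\psi$ contains the root, whence $\pty\phi\neq\pty\psi$.

(iii) Given $\phi$, exchange its restrictions to the two copies of $t$, and toggle the membership of the root of $\br tt$.
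This changes the parity and leaves the resulting word unchanged.
\end{proof}

\subsection{Ladders and Perfect Ladders}

A \emph{context} is a word $C=C^\ell\,\square\,C^r$ with one hole, and we set $C(v)\defeq C^\ell vC^r$.

\begin{definition}
A \emph{ladder of height $n\geq0$} is a context
\[
\langle\cdots\langle\langle\square\mid u_0\rangle\mid u_1\rangle\cdots\mid u_n\rangle
\]
in which every \emph{rung} $u_i$ is a rigid term of excess $0$.
\end{definition}

The next lemma makes no further assumption about the rungs, so it will also apply to the ladders of incorrect derivations.

\begin{lemma}
\label{lem:ladder}
Let $C$ be a ladder of height $n$ and let $k\in\nat$.
\begin{enumerate}
\item $C(a^k)$ is almost rigid, and it is rigid if $k>n$.
\item $C(a^{n+1})$ is a rigid term of excess $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0\defeq a^k$ and $t_{i+1}\defeq\br{t_i}{u_i}$, so that $C(a^k)=t_{n+1}$.
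Then $\ex(t_i)=k-i$, which differs from $\ex(u_i)$ unless $i=k$.
By Lemma~\ref{lem:brackets}(i), $t_i$ is rigid for all $i\leq\min(k,n+1)$.
This settles the case $k>n$, and gives (ii).
If $k\leq n$ then $t_{k+1}$ is almost rigid by Lemma~\ref{lem:brackets}(ii), and so are $t_{k+2},\ldots,t_{n+1}$ by Lemma~\ref{lem:brackets}(i).
\end{proof}

By part (ii), the following contexts are ladders; we call $P_n$ the \emph{perfect} ladder of height $n$:
\[
P_0\defeq\br\square\varepsilon,\qquad P_{n+1}\defeq\br{P_n}{P_n(a^{n+1})}.
\]

\begin{lemma}
\label{lem:perfect}
If $k\leq n$ then $P_n(a^k)$ is neutral.
\end{lemma}

\begin{proof}
It has the subterm $P_k(a^k)$.
This is $\br\varepsilon\varepsilon$ if $k=0$ and $\br{P_{k-1}(a^k)}{P_{k-1}(a^k)}$ otherwise, so Lemma~\ref{lem:brackets}(iii) applies.
\end{proof}

\begin{example}
We have $P_1=\br{\br\square\varepsilon}{\br a\varepsilon}$.
Filling the hole with $\varepsilon$ makes the children of the node above the hole identical.
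Filling it with $a$ does the same for the root.
Every higher power of $a$ gives a rigid term.
\end{example}

\begin{remark}
\label{rem:pi}
The signed sum $\theta(t)\defeq\sum_\phi(-1)^{\pty\phi}t^\phi$ is an iterated commutator, with brackets kept as letters.
The polynomial $\theta(P_{k-1}(a^j))$ is zero for $j<k$ and non-zero for $j=k$.
It is linear in the content of the hole, so by the Cayley--Hamilton theorem $\theta(P_{k-1}(a^k))$ vanishes on all $k\times k$ matrices.
Perfect ladders are thus a version of the classical elimination by commutators, which shows that algebraic algebras of bounded degree satisfy a polynomial identity~\cite{J45,H68}.
\end{remark}

\subsection{Comparisons}

A \emph{link of height $n$} is a triple $(C,a^n,a^n)$, where $C$ is a ladder of height $n$.
It is \emph{perfect} if $C=P_n$.

\begin{definition}
\label{def:cmp}
Let $L=(C,x,y)$ and $L'=(C',x',y')$ be links of heights $n$ and $m$, and let $d\in\{-1,0,1\}$.
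Their \emph{comparison} is $\cmp_d(L,L')\defeq\#U\#V\#W$, where
\begin{gather*}
U\defeq C(a^{1-d}x'),\qquad V\defeq C'(a^{1+d}x),\\
W\defeq\br{ay'}{a^{1+d}y}.
\end{gather*}
The comparison is \emph{true} if $m=n+d$, and \emph{false} otherwise.
\end{definition}

Each component of $L$ and $L'$ is used exactly once.
The terms $U$ and $V$ can hide a bit only when the comparison is false, whereas $W$ hides one exactly when it is true.

\begin{lemma}
\label{lem:cmp}
In the situation of Def.~\ref{def:cmp}:
\begin{enumerate}
\item If the comparison is true, then $U$ and $V$ are rigid, and flipping the node of $W$ leaves $W$ unchanged.
\item If it is false, then $W$ is rigid, one of $U,V$ is rigid, and the other is almost rigid.
\item If it is false and both links are perfect, then one of $U,V$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
The children of $W$ are $a^{m+1}$ and $a^{n+d+1}$, which coincide iff the comparison is true.
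We have $U=C(a^{m+1-d})$ and $V=C'(a^{n+1+d})$.
By Lemma~\ref{lem:ladder} both are almost rigid, $U$ is rigid if $m\geq n+d$, and $V$ is rigid if $m\leq n+d$.
This gives (i) and (ii).
For (iii), Lemma~\ref{lem:perfect} applies to $U$ if $m<n+d$, and to $V$ if $m>n+d$.
\end{proof}

\section{A Grammar of Candidate Runs}
\label{sec:candidates}

\begin{figure*}[!t]
\begin{align*}
&\textbf{Base} && T_0(B,B,B,B,\rho)\leftarrow{}\\[4pt]
&\textbf{Grow} && T_1\big(\ext(K_1,L^1_1),\,\ext(K_2,L^2_1),\,\ext(K_3,L^3_1),\,L^3_3,\,w\big)\leftarrow
 T_z(\overline K,w^0),\ T_{z_1}(\overline L^1,w^1),\ T_{z_2}(\overline L^2,w^2),\ T_{z_3}(\overline L^3,w^3)\\
&&&\quad w=w^0w^1w^2w^3\,\cmp_z(K_4,L^1_2)\,\cmp_0(L^1_3,L^2_2)\,\cmp_0(L^2_3,L^3_2)\,
 \Big(\textstyle\prod_{j=1}^3\rest(L^j_1)\drop(L^j_4)\Big)\,\rho\\[4pt]
&\textbf{Init} && R_{q_0,0,0}(B,B,\rho)\leftarrow{}\\[4pt]
&\textbf{Step} && R_{q',z_1',z_2'}(L^1_3,L^2_3,w)\leftarrow
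 R_{q,z_1,z_2}(K_1,K_2,w^0),\ T_{z_1'}(\overline L^1,w^1),\ T_{z_2'}(\overline L^2,w^2)\\
&&&\quad w=w^0w^1w^2\,\cmp_{d_1}(K_1,L^1_2)\,\cmp_{d_2}(K_2,L^2_2)\,
 \Big(\textstyle\prod_{j=1}^2\drop(L^j_1)\drop(L^j_4)\Big)\,\rho\\[4pt]
&\textbf{Stop} && S\big(w^0\,\drop(K_1)\drop(K_2)\,\rho\big)\leftarrow R_{q_f,z_1,z_2}(K_1,K_2,w^0)
\end{align*}
\caption{The grammar $H$. Here $\overline K=K_1,\ldots,K_4$ and $\overline L^j=L^j_1,\ldots,L^j_4$.
The subscripts $z,z_j,z_j'$ range over $\{0,1\}$, and in Step the tuple $(q,z_1,z_2,d_1,d_2,q')$ ranges over $\Delta$.
In each instance, $\rho$ is a terminal letter that names that instance.}
\label{fig:H}
\end{figure*}

We first define an MCFG $H$ which performs no flips.
A context is represented by its two sides $C^\ell$ and $C^r$, so a link occupies four components.
For $K=(C,x,y)$ and $L=(C',x',y')$ we abbreviate
\begin{align*}
B&\defeq(\br\square\varepsilon,\varepsilon,\varepsilon)\\
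\ext(K,L)&\defeq(\br{C}{C'(ax')},ax,ay)\\
\rest(L)&\defeq\#y'\\
\drop(L)&\defeq\#C'(ax')\#y'.
\end{align*}
Thus $\ext$ turns $L$ into a new rung for $K$, $\rest$ outputs the one component that $\ext$ leaves unused, and $\drop$ outputs a link that is no longer needed.
These expressions, and $\cmp_d$, also make sense when the components are variables.

The rules of $H$ are shown in Fig.~\ref{fig:H}; each uses every variable exactly once.
The nonterminals $T_0$ and $T_1$ carry four links and one further word, and so have arity $17$.
The nonterminals $R_{q,z_1,z_2}$ carry two links and one further word.
We call the last component of any nonterminal its \emph{log}.

A derivation of $T_z$ builds three links of the same height.
When it is used as one of the last three premises of Grow, the first link becomes a rung, the second is compared with the preceding supplier of a rung, and the third with the next one.
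The fourth link of $T_z$ holds the link that is waiting for this next comparison.
A derivation of $R_{q,z_1,z_2}$ represents the two counters by the heights of two links.

\begin{lemma}
\label{lem:links}
\begin{enumerate}
\item If $(L_1,\ldots,L_4,w)$ is the value of a derivation of $T_z$, then all $L_i$ are links, $L_1,L_2,L_3$ have a common height $n$, and $z=\min(1,n)$.
\item If $(K_1,K_2,w)$ is the value of a derivation of $R_{q,z_1,z_2}$, then each $K_i$ is a link, whose height $n_i$ satisfies $z_i=\min(1,n_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$B$ is a link of height $0$.
If $K$ is a link of height $n$ and $L$ is any link, then $\ext(K,L)$ is a link of height $n+1$, by Lemma~\ref{lem:ladder}(ii).
Both claims follow by induction.
\end{proof}

In case (i) we call $n$ the \emph{height} of the derivation.

Apart from the rule names, the log of a derivation is a sequence of terms, each preceded by $\#$.
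We call these terms its \emph{fields}.
The derivation groups some of them into comparisons, which we order from left to right.
The remaining fields come from $\rest$ and $\drop$, and are rigid by Lemma~\ref{lem:ladder}(ii).

A derivation is \emph{faultless} if all its comparisons are true.
The \emph{trace} $\tr(D)\in\Delta^*$ of a derivation $D$ lists the transitions of its Step rules, starting with the innermost.

\begin{lemma}
\label{lem:tower}
In a faultless derivation of $T_z$ of height $n$, all four links are perfect and the fourth has height $n-z$.
There is such a derivation for every $n$.
\end{lemma}

\begin{proof}
The first claim holds for Base.
Consider a faultless derivation ending in Grow, whose first premise has height $n$.
By induction, all links of the premises are perfect and $K_4$ has height $n-z$.
The three new comparisons are true iff the other three premises all have height $n$.
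Hence each $\ext(K_j,L^j_1)$ has the ladder $\br{P_n}{P_n(a^{n+1})}=P_{n+1}$, and $L^3_3$ is perfect of height $(n+1)-1$.

The same calculation shows that Grow, applied to four copies of a faultless derivation of height $n$, gives a faultless derivation of height $n+1$.
\end{proof}

\begin{proposition}
\label{prop:H}
\begin{enumerate}
\item The traces of the faultless complete derivations of $H$ are exactly the elements of $\Acc$.
\item In a derivation that is not faultless, the first false comparison is between perfect links.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We claim that in a faultless derivation of $R_{q,z_1,z_2}$ both links are perfect, and the trace leads from $(q_0,0,0)$ to $(q,n_1,n_2)$, where $n_1,n_2$ are their heights.
This is clear for Init.
For Step, the new links are perfect by Lemma~\ref{lem:tower}.
The zero tests of the transition hold by Lemma~\ref{lem:links}, and the two comparisons state that the new heights are $n_1+d_1$ and $n_2+d_2$.
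This proves the claim, so a faultless complete derivation has its trace in $\Acc$.

Conversely, given a sequence in $\Acc$, apply Step for each of its transitions.
Use the derivations of Lemma~\ref{lem:tower} whose heights are the new counter values, and finish with Stop.

(ii) We use induction on the derivation.
If the first false comparison lies in the log of a premise, it is also the first false comparison of that premise, and the inductive hypothesis applies.
Otherwise it is introduced by the last rule.
The logs of all premises precede it, so all premises are faultless.
Their links are perfect by Lemma~\ref{lem:tower} and the claim in (i).
\end{proof}

\section{Unambiguous Grammars}
\label{sec:unambiguous}

We now add flips to the words of $H$.
The rest of the proof has three steps.
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=2.8\parindent]
\item We define the permitted choices of flips, give each a \emph{sign}, and show that the word and the sign together determine the choice.
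\item We show that the word alone determines the sign exactly when the derivation is faultless.
\item We construct an MCFG which prescribes the sign as a regular function of the trace.
\end{enumerate}

\subsection{Decorations}

Let $D$ be a complete derivation of $H$ with value $w_D$ and comparisons $\#U_j\#V_j\#W_j$ for $1\leq j\leq r$.
Since $q_0\neq q_f$, we have $r\geq1$.
For a set $\Phi$ of nodes of the fields of $w_D$, let $w_D^\Phi$ be the result of flipping these nodes.
Define $\sigma_j,\tau_j\in\bits$ as follows: $\sigma_j$ is the parity of the number of nodes of $U_j$ and $V_j$ in $\Phi$, and
\[
\tau_j\defeq\sigma_{j+1}+\cdots+\sigma_r\qquad(0\leq j\leq r).
\]
Equivalently,
\begin{equation}
\label{eq:chain}
\tau_j=\tau_{j-1}+\sigma_j\quad(1\leq j\leq r),\qquad\tau_r=0.
\end{equation}

\begin{definition}
$\Phi$ is a \emph{decoration} of $D$ if, for all $1\leq j\leq r$, the node of $W_j$ belongs to $\Phi$ iff $\tau_j=1$.
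Its \emph{sign} is $\tau_0$.
\end{definition}

In particular, $\emptyset$ is a decoration of sign $0$.

\begin{lemma}[Decoding]
\label{lem:decode}
Let $\Phi$ be a decoration of $D$.
The word $w_D^\Phi$ determines $D$.
Together with the sign of $\Phi$, it also determines $\Phi$.
\end{lemma}

\begin{proof}
Flips do not affect rule names, and these list the rules of $D$ in postfix order.
This determines $D$, and hence all unflipped fields.
Deleting the rule names from $w_D^\Phi$ and splitting at $\#$ gives the flipped version of each field.
Fields outside comparisons are rigid, so $\Phi$ is determined on them.

We treat the comparisons from left to right, starting with the given sign $\tau_0$.
Suppose $\tau_{j-1}$ is known.

If comparison $j$ is true, then $U_j$ and $V_j$ are rigid by Lemma~\ref{lem:cmp}(i).
This determines $\Phi$ on them, and hence $\sigma_j$.
By~\eqref{eq:chain} we obtain $\tau_j$, which determines $\Phi$ on $W_j$.

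If comparison $j$ is false, we use Lemma~\ref{lem:cmp}(ii).
As $W_j$ is rigid, we can read off $\tau_j$, and~\eqref{eq:chain} gives $\sigma_j$.
One of $U_j,V_j$ is rigid, so $\Phi$ is determined on it.
Then $\sigma_j$ gives the parity of $\Phi$ on the other, which is almost rigid, so $\Phi$ is determined there too.
\end{proof}

For $s\in\bits$, let $\Lang_s(D)$ be the set of words $w_D^\Phi$, where $\Phi$ is a decoration of $D$ of sign $s$.

\begin{lemma}[Hiding]
\label{lem:hide}
\begin{enumerate}
\item If $D$ is faultless then $\Lang_0(D)\cap\Lang_1(D)=\emptyset$.
\item Otherwise $\Lang_0(D)=\Lang_1(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All $U_j$ and $V_j$ are rigid, so $w_D^\Phi$ determines every $\sigma_j$, and therefore the sign.

(ii) Let $\Phi$ be a decoration and let $j$ be the index of the first false comparison.
By Prop.~\ref{prop:H}(ii) and Lemma~\ref{lem:cmp}(iii), one of $U_j,V_j$ is neutral.
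Replace the restriction of $\Phi$ to that field by a set of the opposite parity that yields the same term.
This changes $\sigma_j$, so it changes $\tau_0,\ldots,\tau_{j-1}$ and preserves $\tau_j,\ldots,\tau_r$.
Toggling the nodes of $W_1,\ldots,W_{j-1}$ therefore gives a decoration of the opposite sign.
These fields belong to true comparisons, so by Lemma~\ref{lem:cmp}(i) the word is still $w_D^\Phi$.
\end{proof}

\subsection{Generating Decorated Words}

For $E\subseteq\Delta^*$, let $s_E(D)$ be $1$ if $\tr(D)\in E$, and $0$ otherwise.

\begin{proposition}
\label{prop:grammar}
From a deterministic finite automaton for $E\subseteq\Delta^*$ one can compute an MCFG $G^E$ of fan-out $17$ whose complete derivations correspond bijectively to the pairs $(D,\Phi)$, where $D$ is a complete derivation of $H$ and $\Phi$ is a decoration of $D$ of sign $s_E(D)$.
The derivation corresponding to $(D,\Phi)$ has value $w_D^\Phi$.
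\end{proposition}

\begin{proof}
We annotate every nonterminal other than $S$ with a bit $p(L)$ for each of its links $L$ and with two bits $(\alpha,\beta)$ for its log.
The nonterminals $R_{q,z_1,z_2}$ also receive a state of the automaton.

Once the abbreviations are unfolded, the head of a rule of $H$ displays one pair of brackets for each occurrence of $B$, one for each occurrence of $\ext$, and one (that of $W$) for each comparison.
It displays no others.
A rule of $G^E$ is obtained from a rule of $H$ by choosing a \emph{flip bit} for each displayed pair and annotations for its nonterminals, subject to the conditions below.
Where the flip bit is $1$, the two children are exchanged.
For a context this replaces $\br Cv$ by $\br vC$, which is again a context, so every variable still occurs exactly once.
The terminal $\rho$ remains the name of the rule of $H$.

\begin{enumerate}[label=\textup{(\alph*)}]
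\item For a link $B$ in the head, $p$ is its flip bit.
For a link $\ext(K,L)$, it is $p(K)+p(L)$ plus the flip bit.
A link that is passed on unchanged keeps its bit.

\item Suppose the premises, in order, have annotations $(\alpha^0,\beta^0),\ldots,(\alpha^l,\beta^l)$, the head has $(\alpha,\beta)$, and the rule introduces $k$ comparisons.
We require $\alpha^0=\alpha$ and $\alpha^{i+1}=\beta^i$ for $i<l$.
Let $\gamma_0\defeq\beta^l$, or $\gamma_0\defeq\alpha$ if there are no premises.
If the $i$th new comparison is $\cmp_d(L,L')$, its flip bit must be
\[
\gamma_i\defeq\gamma_{i-1}+p(L)+p(L').
\]
Finally, $\beta=\gamma_k$.

\item The head of Init has the initial state of the automaton.
Step updates the state by reading its transition.

\item For Stop we require, in place of (b), that the premise has $\beta=0$, and has $\alpha=1$ iff its automaton state is accepting.
\end{enumerate}

Erasing annotations and flip bits from a complete derivation of $G^E$ gives a complete derivation $D$ of $H$.
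Nothing is copied or discarded, so each node of $w_D$ comes from exactly one displayed pair in exactly one rule application.
Choices of flip bits throughout $D$ therefore correspond bijectively to sets $\Phi$ of nodes, and the value derived is $w_D^\Phi$.

It remains to see which pairs $(D,\Phi)$ admit annotations, and that these are unique.
Condition (a) forces $p(L)$ to be the parity of the number of flipped nodes in the ladder of $L$.
The nodes of $U_j$ and $V_j$ are exactly those of the two ladders being compared, so $p(L)+p(L')=\sigma_j$ at comparison $j$.
Conditions (c) and (d) force the automaton states, and force $\alpha=s_E(D)$ in the premise of Stop.
Condition (b) then forces all bits $\alpha$ and $\beta$, from left to right: at a position of the log preceded by $j$ comparisons, the bit is
\[
\tau_j'\defeq s_E(D)+\sigma_1+\cdots+\sigma_j.
\]
The only remaining requirements are that $W_j$ has flip bit $\tau_j'$ for all $j$, and that $\tau_r'=0$.
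By~\eqref{eq:chain}, they hold iff $\Phi$ is a decoration of sign $s_E(D)$.
\end{proof}

\subsection{Concluding Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be regular.
By Lemma~\ref{lem:decode}, a word of $\Lang(G^E)$ determines $D$, hence the sign $s_E(D)$, and hence $\Phi$.
By Prop.~\ref{prop:grammar}, $G^E$ is therefore unambiguous, and
\[
\Lang(G^E)=\bigcup_D\Lang_{s_E(D)}(D),\qquad\Lang(G^\emptyset)=\bigcup_D\Lang_0(D),
\]
where $D$ ranges over the complete derivations of $H$.

Suppose $\Acc\cap E=\emptyset$.
If $D$ is faultless then $s_E(D)=0$, by Prop.~\ref{prop:H}(i).
If not, then $\Lang_0(D)=\Lang_1(D)$ by Lemma~\ref{lem:hide}(ii).
Thus the two unions agree term by term.

Suppose instead that $\Acc\cap E\neq\emptyset$.
By Prop.~\ref{prop:H}(i) there is a faultless $D$ with $s_E(D)=1$.
The word $w_D$ lies in $\Lang_0(D)$, so by Lemma~\ref{lem:hide}(i) it does not lie in $\Lang_1(D)$.
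Since it determines $D$, it belongs to $\Lang(G^\emptyset)$ but not to $\Lang(G^E)$.
Altogether,
\[
\Lang(G^E)=\Lang(G^\emptyset)\iff\Acc\cap E=\emptyset.
\]
Taking $G\defeq G^\emptyset$ and $G_n\defeq G^{E_n}$ gives a $\Pi^0_1$-complete set.

For the letter counts, note that toggling the root of $U_1$ changes $\tau_0$ and no other $\tau_j$.
It is therefore a bijection between the decorations of $D$ of sign $0$ and those of sign $1$.
By Lemma~\ref{lem:decode}, $\Lang_0(D)$ and $\Lang_1(D)$ have the same size, and different derivations contribute disjoint sets.
All words in both sets are rearrangements of $w_D$, which proves the claim.

Finally, all these grammars use the alphabet of $H$.
Replacing its letters by distinct binary words of a common length preserves all the properties above.
\end{proof}

\begin{corollary}
No computable function of two inequivalent unambiguous MCFGs of fan-out $17$ bounds the length of a shortest word that distinguishes them.
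Moreover, no sound proof system with a recursively enumerable set of theorems proves all equivalences between unambiguous MCFGs of fan-out $17$.
\end{corollary}

\begin{proof}
Membership is decidable, so either would make equivalence decidable, contradicting Theorem~\ref{thm:main}.
\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Unambiguous Context-Free Grammars}
Equivalence of an unambiguous grammar to a regular language is decidable by comparing generating functions~\cite{Se73,SS78}; Clemente~\cite{C20} studies the complexity of such problems.
Inclusion between unambiguous grammars is undecidable already for small subclasses~\cite{AN00}.
This does not settle equivalence, because the usual reduction forms a union, which need not be unambiguous.
The more general \emph{multiplicity equivalence} problem asks whether every word has equally many derivations in two grammars.
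For context-free grammars it is open, and is interreducible with language equivalence of probabilistic pushdown automata~\cite{FJKW14}.

\paragraph{Algebraic Methods}
Harju and Karhum\"aki~\cite{HK91} decided multiplicity equivalence of multitape automata using skew fields.
Worrell~\cite{W13} reproved this by substituting matrices of bounded dimension for the letters.
Remark~\ref{rem:pi} indicates why our grammars escape such tests: the signed sum of a tall perfect rung is an identity of large matrices.
The commutator construction behind it is classical~\cite{J45,H68}.
Hiding a parity behind an automorphism is also familiar from the graphs of Cai, F\"urer and Immerman~\cite{CFI92}.
What we add is a way of certifying the construction without copying, and of using it without ambiguity.

\paragraph{Tree-to-String Transducers}
Multiple context-free languages are the output languages of deterministic tree-walking transducers, and the string languages of hyperedge replacement grammars~\cite{EH91,We92}.
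The map from derivations to words is a deterministic MSO tree-to-string transduction, and unambiguity means that it is injective.
Engelfriet and Maneth~\cite{EM06} showed that it is decidable whether two such transductions agree on every input.
Theorem~\ref{thm:main} shows that it is undecidable whether two injective ones have the same range.

\paragraph{Higher-order Recursion Schemes}
The closest undecidability result that we know of is due to Xiao and Sun~\cite{XS26}.
They prove that tree equivalence of deterministic recursion schemes is $\Pi^0_1$-complete, already for safe schemes of order four.
A recursion scheme may use an argument many times, whereas an MCFG uses each component once.
Our proof is independent of theirs.

\section{Conclusion and Future Directions}
\label{sec:conclusion}

Unambiguity and the absence of copying do not together make equivalence of grammars decidable, even at a fixed fan-out and against a fixed language.

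\paragraph*{Future work}
We have not tried to minimise the fan-out, and the least value at which undecidability sets in is left open.
Our comparisons place a component of each premise inside a context of the other, so the grammars are not well-nested.
The proof therefore does not cover well-nested MCFGs or tree-adjoining grammars, and it does not settle the problem for unambiguous context-free grammars.

\begin{thebibliography}{99}

\bibitem{S01}
G.~S\'enizergues, ``$L(A)=L(B)$? Decidability results from complete formal systems,'' \emph{Theor. Comput. Sci.}, vol.~251, 2001.

\bibitem{BPS61}
Y.~Bar-Hillel, M.~Perles, and E.~Shamir, ``On formal properties of simple phrase structure grammars,'' \emph{Z. Phonetik Sprachwiss. Kommunikationsforsch.}, vol.~14, 1961.

\bibitem{C20}L.~Clemente, ``On the complexity of the universality and inclusion problems for unambiguous context-free grammars,'' in \emph{Proc. VPT/HCVS}, 2020.

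\bibitem{FJKW14}
V.~Forejt, P.~Jan\v{c}ar, S.~Kiefer, and J.~Worrell, ``Language equivalence of probabilistic pushdown automata,'' \emph{Inf. Comput.}, vol.~237, 2014.

\bibitem{SMFK91}
H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami, ``On multiple context-free grammars,'' \emph{Theor. Comput. Sci.}, vol.~88, 1991.

\bibitem{VWJ87}
K.~Vijay-Shanker, D.~J. Weir, and A.~K. Joshi, ``Characterizing structural descriptions produced by various grammatical formalisms,'' in \emph{Proc. ACL}, 1987.

\bibitem{Se73}
A.~L. Semenov, ``Algorithmic problems for power series and for context-free grammars,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~212, 1973.

\bibitem{SS78}
A.~Salomaa and M.~Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}. Springer, 1978.

\bibitem{M67}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{J45}
N.~Jacobson, ``Structure theory for algebraic algebras of bounded degree,'' \emph{Ann. of Math.}, vol.~46, 1945.

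\bibitem{H68}
I.~N. Herstein, \emph{Noncommutative Rings}. Mathematical Association of America, 1968.

\bibitem{AN00}
P.~R.~J. Asveld and A.~Nijholt, ``The inclusion problem for some subclasses of context-free languages,'' \emph{Theor. Comput. Sci.}, vol.~230, 2000.

\bibitem{HK91}
T.~Harju and J.~Karhum\"aki, ``The equivalence problem of multitape finite automata,'' \emph{Theor. Comput. Sci.}, vol.~78, 1991.

\bibitem{W13}
J.~Worrell, ``Revisiting the equivalence problem for finite multitape automata,'' in \emph{Proc. ICALP}, 2013.

\bibitem{CFI92}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, ``An optimal lower bound on the number of variables for graph identification,'' \emph{Combinatorica}, vol.~12, 1992.

\bibitem{EH91}
J.~Engelfriet and L.~Heyker, ``The string generating power of context-free hypergraph grammars,'' \emph{J. Comput. Syst. Sci.}, vol.~43, 1991.

\bibitem{We92}
D.~J. Weir, ``Linear context-free rewriting systems and deterministic tree-walking transducers,'' in \emph{Proc. ACL}, 1992.

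\bibitem{EM06}
J.~Engelfriet and S.~Maneth, ``The equivalence problem for deterministic MSO tree transducers is decidable,'' \emph{Inf. Process. Lett.}, vol.~100, 2006.

\bibitem{XS26}
M.~Xiao and Y.~Sun, ``Tree equivalence of higher-order recursion schemes is undecidable,'' arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
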